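\pdfoutput=1
\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{On Henselian lifting for weakly \'etale morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\stacks}[1]{\cite[\href{https://stacks.math.columbia.edu/tag/#1}{Tag #1}]{stacks-project}}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of de Jong and Olander that the weakly \'etale morphisms of schemes are those with unique lifting along Henselian pairs. The lift is obtained by ordinary faithfully flat descent from a Zariski localization of the source, and the descent condition is checked on points using idempotents. The construction needs no \'etale or pro-\'etale sheaves, no approximation, and no comparison of weakly \'etale with ind-\'etale algebras.
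\end{abstract}

\section{Introduction}

A morphism of schemes $f : X \to Y$ is \emph{weakly \'etale} when both $f$ and $\Delta_f : X \to X \times_Y X$ are flat. Consider commutative squares
\begin{equation}
\label{equation-square}
\begin{tikzcd}
\Spec(A/I) \ar[r, "t"] \ar[d] & X \ar[d, "f"] \\
\Spec(A) \ar[r] \ar[ur, dashed, "s"] & Y
\end{tikzcd}
\end{equation}
in which $(A,I)$ is a Henselian pair. Following \cite{dJO}, $f$ is said to have the \emph{Henselian lifting property} when each such square admits exactly one $s$ for which both triangles commute. The purpose of this note is to give a short proof of the following result.

\begin{thm}[{de Jong--Olander \cite[Theorem 1]{dJO}}]
\label{thm-main}
For an arbitrary morphism of schemes $f$,
\[
f \text{ has the Henselian lifting property} \iff f \text{ is weakly \'etale.}
\]
\end{thm}

The difficulty lies in constructing $s$ when $f$ is weakly \'etale. The proof in \cite{dJO}, which is the only earlier one we know, first reduces to quasi-compact and quasi-separated $X$. It then finds a lift on a covering, using the theorem of Bhatt and Scholze that a weakly \'etale algebra becomes ind-\'etale after a faithfully flat ind-\'etale extension \cite[Theorem 2.3.4]{BS}. That theorem rests in turn on Olivier's theorem on weakly \'etale algebras over strictly Henselian rings \cite{Olivier}, \stacks{092Z}. Finally, the lift is descended by a Henselian descent theorem, which is deduced from Gabber's work \cite{Gabber}, the comparison of \'etale and pro-\'etale sheaves, and absolute Noetherian approximation.

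We replace all of this by the next statement, which we prove from scratch. Subscripts denote base change, and we say that a point of $X_K$ \emph{specializes} to $x \in X$ if its image in $X$ does.

\begin{thm}
\label{thm-connected}
Let $K$ be a field and $R \subset K$ a subring which is integrally closed in $K$. Let $X$ be a weakly \'etale $R$-scheme and $W \subset X$ a connected, quasi-compact subset. Then at most one point of $X_K$ specializes to a point of $W$.
\end{thm}

To construct $s$, we localize finitely many affine charts of $X \times_Y \Spec(A)$ along $t$. This gives a faithfully flat affine $A$-scheme $T$ with a morphism to $X$, and Theorem \ref{thm-connected} shows that this morphism descends to $\Spec(A)$. Apart from basic properties of flat and integral maps, the construction uses three standard facts.
\begin{enumerate}
\item[(V)] A subring of a field $K$ which is integrally closed in $K$ is the intersection of the valuation rings of $K$ containing it \cite[Corollary 5.22]{AM}.
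\item[(H)] If $(A,I)$ is a Henselian pair, then $I$ lies in the Jacobson radical of $A$, and $R \to R/IR$ is bijective on idempotents for every integral ring map $A \to R$ \stacks{09XI}.
\item[(D)] If $T \to S$ is a faithfully flat morphism of affine schemes and $X$ is any scheme, then $X(S)$ is the equalizer of $X(T) \rightrightarrows X(T \times_S T)$ \stacks{023Q}.
\end{enumerate}

The idea of passing to the integral closure in a field and comparing idempotents comes from the proof of Olivier's local theorem as given in \stacks{092Z}. Lemmas \ref{lemma-pure}--\ref{lemma-topology} are known results or small variants of them, and we indicate their sources below. The implication $\implies$ and the uniqueness of $s$ are proved essentially as in \cite[Section 4]{dJO}. What we add is Theorem \ref{thm-connected} and the observation that it makes (D) sufficient for every Henselian pair and every $X$. Olivier's theorem comes out as a consequence, see Corollary \ref{corollary-olivier}. We bypass Henselian descent and do not reprove it.

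\section{A variant of a result of Olivier}

The goal of this section is Lemma \ref{lemma-idempotents}. It is a version for idempotents of the compatibility of weakly \'etale base change with integral closure \cite{Olivier}, \stacks{092W}. The arguments, including the use of a product of valuation rings, are a shortened form of those in \stacks{092A}. Note that being weakly \'etale is preserved by base change and by restriction to open subschemes, and that for a ring map $R \to B$ it means that $R \to B$ and $B \otimes_R B \to B$ are flat.

\begin{lemma}
\label{lemma-pure}
Let $R \to B$ be weakly \'etale. Let $\mathfrak{a} \subset B$ be an ideal such that $B/\mathfrak{a}$ is flat over $R$. Then $x \in x\mathfrak{a}$ for every $x \in \mathfrak{a}$.
\end{lemma}

\begin{proof}
The functor on $B$-modules
\[
N \mapsto N/\mathfrak{a}N = (N \otimes_R B/\mathfrak{a}) \otimes_{B \otimes_R B} B
\]
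is a composition of two exact functors. Applying it to $xB \subset B$, we find that the zero map $xB/x\mathfrak{a} \to B/\mathfrak{a}$ is injective.
\end{proof}

\begin{lemma}
\label{lemma-field}
Let $B$ be weakly \'etale over a field. Then the sets $D(e)$ with $e \in B$ idempotent form a basis for the topology of $\Spec(B)$. In particular they separate points, and $\Spec(B)$ is Hausdorff.
\end{lemma}

\begin{proof}
For $x \in B$, Lemma \ref{lemma-pure} with $\mathfrak{a} = xB$ gives $x = x^2y$ for some $y \in B$. Then $e = xy$ is idempotent and $D(x) = D(e)$.
\end{proof}

\begin{lemma}
\label{lemma-idempotents}
Let $R \subset K$ be as in Theorem \ref{thm-connected} and let $R \to B$ be weakly \'etale. Then the subring $B \subset B_K$ contains every idempotent of $B_K$.
\end{lemma}

\begin{proof}
Let $V_i$ run through the valuation rings of $K$ containing $R$. Put $V = \prod_i V_i \subset Q = \prod_i K$ and embed $K$ diagonally in $Q$. By (V) we have $R = K \cap V$, that is, an exact sequence $0 \to R \to K \oplus V \to Q$. As $B$ is flat over $R$, it follows that $B$, $B_K$, $B_V$ are subrings of $B_Q$ with $B = B_K \cap B_V$. So it is enough to show that an idempotent $e \in B_Q$ lies in $B_V$.

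First, every $V$-submodule $M \subset B_Q$ is flat over $V$. Indeed, working one coordinate at a time, we see that a finitely generated ideal of $V$ is generated by one element $a$, and that $a = u\epsilon$ with $u \in Q^\times$ and $\epsilon \in V$ idempotent. If $m \in M$ and $am = 0$, then $\epsilon m = 0$, so $a \otimes m = a \otimes \epsilon m = 0$ in $aV \otimes_V M$. Thus $aV \otimes_V M \to M$ is injective, which proves flatness.

Therefore Lemma \ref{lemma-pure} applies to $V \to B_V$ and the ideal
\[
\mathfrak{a} = \{c \in B_V : ec = c\} = \mathrm{Ker}(1 - e : B_V \to B_Q).
\]
Clearing denominators in each coordinate, choose $b \in V \cap Q^\times$ with $be \in B_V$. Then $be \in \mathfrak{a}$, so $be = bec$ for some $c \in \mathfrak{a}$. Since $b$ is a unit of $B_Q$, we get $e = ec = c \in B_V$.
\end{proof}

\section{Generalizations of a connected set}

A scheme whose affine opens are Hausdorff can be connected without being a point, as Heitmann showed in \cite{Heitmann}. Quasi-compactness rules this out, and this is why we need no separation hypothesis on $X$. The following lemma and its proof are adapted from a result of Olivier reproduced at the start of Heitmann's paper.

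\begin{lemma}
\label{lemma-topology}
Let $F$ be a scheme covered by Hausdorff open subsets. Then a nonempty, connected, quasi-compact subset $C \subset F$ is a single point.
\end{lemma}

\begin{proof}
Cover $C$ by Hausdorff opens $U_1, \ldots, U_n$ of $F$, and pick $x \in C$ lying in as many of them as possible, say in exactly $U_1, \ldots, U_m$. Let $N \subset U_1 \cap \cdots \cap U_m$ be an affine open neighborhood of $x$. For $i \leq m$, the quasi-compact set $N$ is closed in $U_i$. For $i > m$, the set $N \cap C \cap U_i$ is empty by the choice of $x$. Hence $N \cap C$ is both open and closed in $C$, and so $C \subset N$. The intersection of all such $N$ is $\{x\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-connected}]
Let $U = \Spec(B) \subset X$ be an affine open and let $x \in U$. By flatness $\mathcal{O}_{X,x}$ injects into $\mathcal{O}_{X,x} \otimes_R K$. The latter ring therefore has a prime ideal, which gives a point $\xi \in X_K$ specializing to $x$. Any such $\xi$ lies in $U_K$. By Lemma \ref{lemma-idempotents} an idempotent $e \in B_K$ is an idempotent of $B$, hence a locally constant function $U \to \{0,1\}$, and so
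\begin{equation}
\label{equation-values}
e(\xi) = e(x).
\end{equation}
By Lemma \ref{lemma-field} these equalities determine $\xi$. Thus each $x \in X$ is a specialization of exactly one point $r(x) \in X_K$.

By (\ref{equation-values}), the inverse image of $D(e) \subset U_K$ under $r|_U : U \to U_K$ is the open set $D(e) \subset U$. Using Lemma \ref{lemma-field} again, we conclude that $r : X \to X_K$ is continuous and that the opens $U_K$ covering $X_K$ are Hausdorff. Now $r(W)$ is connected and quasi-compact, so it has at most one point by Lemma \ref{lemma-topology}.
\end{proof}

\section{Lifting along Henselian pairs}

For completeness we begin with the two parts of Theorem \ref{thm-main} for which we follow \cite{dJO}.

\begin{proof}[Proof of Theorem \ref{thm-main}, direction $\implies$]
Let $\Spec(B) \subset X$ be an affine open lying over an affine open $\Spec(R) \subset Y$. Write $B = P/J$ with $P$ a polynomial $R$-algebra on some set of variables. The Henselization $(P^h, JP^h)$ of $(P,J)$ is a Henselian pair with $P^h$ flat over $P$ and $P^h/JP^h = B$, see \stacks{0A02} and \stacks{0AGU}. So $\Spec(B) \to X$ extends to a $Y$-morphism $\Spec(P^h) \to X$. This sends all closed points, hence all points, into the open $\Spec(B)$. Thus $B$ is a retract of the flat $R$-algebra $P^h$, and $f$ is flat.

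A square (\ref{equation-square}) for $\Delta_f$ amounts to two $Y$-morphisms $\Spec(A) \to X$ which agree on $\Spec(A/I)$. They are equal by uniqueness of lifts for $f$, and their common value is the unique lift. So $\Delta_f$ also has the Henselian lifting property, and it is flat by the previous paragraph.
\end{proof}

\begin{lemma}
\label{lemma-points}
Let $f : X \to Y$ have flat diagonal, and let $u, v : T \to X$ be $Y$-morphisms with $T$ affine. If $u$ and $v$ agree on $\Spec(\kappa(w))$ for every closed point $w \in T$, then $u = v$.
\end{lemma}

\begin{proof}
The equalizer $E \to T$ is a base change of $\Delta_f$, hence a flat immersion. Its image contains the closed points and is stable under generalization, so it is all of $T$. Thus $E \to T$ is a faithfully flat closed immersion, that is, an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, direction $\impliedby$]
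Suppose $f$ is weakly \'etale and consider a square (\ref{equation-square}). Put $S = \Spec(A)$ and $Z = \Spec(A/I)$. By (H) the closed points of $S$ lie in $Z$, so there is at most one lift by Lemma \ref{lemma-points}. To construct one, we may base change and assume $Y = S$. We then want a section of $f$ extending $t : Z \to X$.

\underline{Step 1.} Localization along $t$.

Choose $a_1, \ldots, a_n \in A$ and affine opens $U_i = \Spec(B_i) \subset X$ such that the opens $Z_i = Z \cap D(a_i)$ cover $Z$ and $t(Z_i) \subset U_i$. After inverting $a_i$ in $B_i$, the $A$-algebra map $B_i \to (A/I)_{a_i}$ given by $t$ is surjective. Let $J_i$ be its kernel, and set
\[
T = \coprod_{i=1}^n \Spec\big((1 + J_i)^{-1}B_i\big), \qquad Z' = \coprod_{i=1}^n Z_i .
\]
The image of $J_i$ lies in the Jacobson radical of $(1+J_i)^{-1}B_i$, so $Z'$ is a closed subscheme of the affine scheme $T$ which contains all its closed points. The natural morphism $g : T \to X$ is flat and fits into a commutative diagram
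\begin{equation}
\label{equation-cover}
\begin{tikzcd}
Z' \ar[r, hook] \ar[d] & T \ar[d, "g"] \ar[dr, "p"] & \\
Z \ar[r, "t"'] & X \ar[r, "f"'] & S .
\end{tikzcd}
\end{equation}
The morphism $p$ is flat, and its image contains $Z$ and hence every closed point of $S$. So $p$ is faithfully flat.

\underline{Step 2.} The two pullbacks of $g$ to $T \times_S T$ are equal.

By Lemma \ref{lemma-points} this can be tested on points with values in a field. So let $A \to K$ be a map to a field and let $u_1, u_2 : \Spec(K) \to T$ be $S$-morphisms. Let $\xi_1, \xi_2$ be the $K$-rational points of $X_K$ defined by $g \circ u_1, g \circ u_2$. A section of $X_K \to \Spec(K)$ is determined by its image, so we only need $\xi_1 = \xi_2$ as points of $X_K$.

Let $R$ be the integral closure in $K$ of the image of $A$. Since $R$ is a domain, $Z_R = \Spec(R/IR)$ is connected by (H). Hence $W = t_R(Z_R) \subset X_R$ is connected and quasi-compact. For $j = 1,2$, the point of the affine scheme $T_R$ defined by $u_j$ specializes to a closed point. This closed point lies in $Z'_R$, because the integral morphism $T_R \to T$ takes closed points to closed points. By (\ref{equation-cover}) we have $g_R(Z'_R) \subset W$. Thus both $\xi_1$ and $\xi_2$ specialize to points of $W$, and Theorem \ref{thm-connected} for $X_R$ gives $\xi_1 = \xi_2$.

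\underline{Step 3.} Descent.

By (D) there is $s : S \to X$ with $s \circ p = g$. Then $f \circ s \circ p = p$, so $f \circ s = \mathrm{id}_S$, again by (D). By (\ref{equation-cover}), the morphisms $s|_Z$ and $t$ agree on each $Z_i$. Hence $s|_Z = t$.
\end{proof}

\begin{corollary}
\label{corollary-olivier}
Let $(A,I)$ be a Henselian pair and let $A \to B$ be weakly \'etale. Let $J \supset IB$ be an ideal in the Jacobson radical of $B$ such that $A/I \to B/J$ is an isomorphism. Then $A \to B$ is an isomorphism.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main}, $B \to B/J = A/I$ lifts to an $A$-algebra map $\sigma : B \to A$. It is flat, being a base change of $B \otimes_A B \to B$, and the image of $\Spec(\sigma)$ contains $V(J)$. So the surjection $\sigma$ is faithfully flat, hence bijective.
\end{proof}

The residue field extensions of a weakly \'etale ring map are separable algebraic \stacks{092R}. The corollary therefore contains Olivier's theorem: a weakly \'etale local homomorphism of local rings with strictly Henselian source is an isomorphism.

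\end{document}
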